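\documentclass[oneside, 12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[OT2,T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb, amsmath, amsthm, enumitem}
\usepackage{hyperref}

\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{emptyremark}[theorem]{}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\ord}{ord}
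\setlist[enumerate]{label=(\roman*)}

\title{Invisible elements of Shafarevich--Tate groups of elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E/\Q$ be an optimal elliptic curve of conductor $N$. Following Cremona, Mazur, Agashe, and Stein, one tries to account for the Shafarevich--Tate group predicted by the Birch and Swinnerton-Dyer conjecture by making it visible in $J_0(N)$, or in $J_0(NM)$ for a small $M$. We prove that this can fail by an arbitrarily large margin. Given a finite abelian $2$-group $H$ and a bound $B$, there are infinitely many optimal curves of rank zero for which the image of $\Sha(E/\Q)$ in $\Sha(J_0(NM)/\Q)$ contains $H$, for every $M\leq B$ and every embedding. The proof prescribes the $2$-power Selmer groups of exponentially many quadratic twists at once, by combining the Chebotarev density theorem with the Ramsey theorem of Ne\v{s}et\v{r}il and R\"odl.
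\end{abstract}

\maketitle

\section{Introduction}

Let $A/\Q$ be an optimal quotient of $J_0(N)$ attached to a newform, with $L(A,1)\neq 0$. The Birch and Swinnerton-Dyer conjecture predicts the order of $\Sha(A/\Q)$, and one would like to know where the predicted elements come from. The divisibility proposed by Agashe and Stein \cite[Page 468]{as05}, and proved by Melistas \cite{melistas} for semi-stable elliptic curves, is an instance of this problem: when the Tamagawa numbers do not account for the rational torsion, one must produce elements of $\Sha$.

The main source of such elements in \cite{as05} is Mazur's notion of visibility. Given an embedding $\iota:A\rightarrow J$ of abelian varieties over $\Q$, a class in $\Sha(A/\Q)$ is \emph{visible in $J$} if it maps to zero in $\Sha(J/\Q)$. Equivalently, it is represented by the fiber of $J\rightarrow J/\iota(A)$ over a rational point. For elliptic curves of analytic rank at most one, a proof of the Birch and Swinnerton-Dyer formula has recently been announced \cite{openai}. The formula gives the order of $\Sha$, but it does not say which classes are visible.

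An optimal elliptic curve of conductor $N$ embeds in $J_0(N)$. Cremona and Mazur \cite{cm} found that, in their tables, $\Sha$ is usually visible there. They also found a few exceptions, and raised the problem of what happens for large conductor. Agashe and Stein \cite{as02} showed by example that an invisible class can become visible when the level is raised. Jetchev and Stein \cite{js} then made a conjecture which for elliptic curves reads as follows.

\begin{conjecture}\label{conjjs}
Let $E/\Q$ be an optimal elliptic curve of conductor $N$. Every element of $\Sha(E/\Q)$ is killed by a suitable natural map $E\rightarrow J_0(NM)$, for some $M\geq 1$.
\end{conjecture}

This leaves two basic questions. Does the subgroup visible in $J_0(N)$ have bounded index? Can $M$ be taken bounded in Conjecture \ref{conjjs}? To our knowledge, it was not even known that infinitely many optimal curves have a class which is invisible in $J_0(N)$.

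Both questions have a negative answer. We say that an abelian variety over $\Q$ \emph{has level $L$} if each of its simple factors is isogenous to a factor of $J_0(L)$. Powers, subvarieties, and quotients of $J_0(L)$ have level $L$.

\begin{theorem}\label{mainthm}
Let $E_0/\Q$ be an elliptic curve with $E_0(\Q)[2]=0$ and with discriminant $\Delta$ such that neither $\Delta$ nor $-\Delta$ is a square. Let $m,M\geq 1$. There is an integer $k_0$ such that, for every $k\geq 3$, infinitely many quadratic twists $E'$ of $E_0$ have the following properties.
\begin{enumerate}
\item The group $E'(\Q)$ is finite and $\Sha(E'/\Q)[2^\infty]\cong(\Z/2^k\Z)^{2m}$.
\item Let $N'$ be the conductor of $E'$, and let $M'$ be any odd positive integer whose prime factors divide $N'M$. For every abelian variety $J$ of level $N'MM'$ and every homomorphism $E'\rightarrow J$ with kernel of odd order, the kernel of
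$$\Sha(E'/\Q)[2^\infty]\longrightarrow\Sha(J/\Q)$$
is killed by $2^{k_0}$.
\end{enumerate}
\end{theorem}

The point is that $k_0$ does not depend on $k$.

\begin{corollary}\label{maincor}
Let $H$ be a finite abelian $2$-group and let $B\geq 1$. There are infinitely many optimal elliptic curves $E/\Q$ of rank zero with the following property. If $N$ is the conductor of $E$, then for every $M\leq B$ and every embedding $E\rightarrow J_0(NM)$, the image of $\Sha(E/\Q)$ in $\Sha(J_0(NM)/\Q)$ contains a subgroup isomorphic to $H$.
\end{corollary}

Here is the idea of the proof. Visible classes come from rational points on factors of $J$ that are congruent to $E'$. Call a prime $\ell$ \emph{admissible} for an elliptic curve $E/\Q$ if $\ell\equiv 3\pmod 4$, the curve has good reduction at $\ell$, and $a_\ell(E)$ is odd. If $E'$ is the twist of $E$ by a product $d$ of admissible primes, then a Hecke operator of bounded $2$-adic valuation on $E'$ removes all congruent factors, except for twists of $E$ by divisors of $d$. So we must make $\Sha(E'/\Q)$ large while forcing exponentially many smaller twists to have rank zero. The next theorem does this, and it makes no reference to modular forms.

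\begin{theorem}\label{selmerthm}
Let $E_0/\Q$ be as in Theorem \ref{mainthm} and let $m\geq 1$. There is a quadratic twist $E$ of $E_0$ with the following property. Let $p$ be admissible for $E$, let $\Sigma$ be a finite set of places with $p\notin\Sigma$, let $k\geq 3$, and let $r$ be the power of $2$ with $k\leq r<2k$. Then there are distinct admissible primes $\ell_1,\dots,\ell_r\neq p$ such that:
\begin{enumerate}
\item every place of $\Sigma$ splits in every field $\Q(\sqrt{p\ell_i})$;
\item if $I\subseteq\{1,\dots,r\}$ contains $1$ and has even cardinality, then the twist $E^I$ of $E$ by $\prod_{i\in I}\ell_i$ has rank zero, and
$$\Sha(E^I/\Q)[2^\infty]\cong(\Z/2^e\Z)^{2m},\qquad
e=\begin{cases}k&\text{if }|I|=r,\\ 1+\ord_2|I|&\text{if }|I|<r.\end{cases}$$
\end{enumerate}
\end{theorem}

\begin{remark}
By the Selmer converse stated in \cite[Theorem 1.1]{openai}, the curves above have analytic rank zero and finite Shafarevich--Tate group, so they belong to the setting of \cite{as05}. We do not use this. Our results concern the prime $2$ only, and we have no analogue at odd primes. They do not contradict Conjecture \ref{conjjs}, in which $M$ may grow with the curve.
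\end{remark}

Twists satisfying Part $(i)$ of Theorem \ref{mainthm} alone are provided by work of Smith \cite{smith}. His distribution theorems do not control all the divisors of a given twist, which is what Part $(ii)$ requires. We use his work only for $2$-Selmer ranks, in Lemma \ref{basetwist}. The idea of steering Selmer groups by Frobenius elements in nilpotent governing fields is also his, and Proposition \ref{addprime} is a version of it with group ring coefficients. Skew matrices over group rings that describe Selmer groups, and transverse local conditions, come from Mazur and Rubin \cite{mr04,mr05}. Invisibility in abelian surfaces, which is a different question, was studied by Fisher \cite{fisher}.

In Section \ref{section2} we attach to a list of admissible primes one matrix which computes the Selmer groups of all the associated twists, and we show that it can be prescribed modulo $2$. Section \ref{section3} uses Ramsey theory to pass to higher powers of $2$ and proves Theorem \ref{selmerthm}. Theorem \ref{mainthm} and Corollary \ref{maincor} are deduced in Section \ref{section4}.

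\section{Case of Selmer groups modulo $2$}\label{section2}

Let $E$ be a quadratic twist of $E_0$. Then $E[2]\cong E_0[2]$, the field $\Q(E[2])$ has Galois group $S_3$, and this field does not contain $\sqrt{-1}$. At an odd prime $\ell$ of good reduction, $a_\ell(E)$ is odd exactly when Frobenius has order $3$ on $E[2]$. Hence there are infinitely many admissible primes. We write $G_K$ for the absolute Galois group of a field $K$, and we refer to \cite[Chapter I]{milne} for local and global duality. Two observations will be needed several times.

\underline{Observation 1:} If $\ell$ is admissible and $W$ is a finite $G_{\Q_\ell}$-module with a filtration whose quotients are $E[2]$, then $H^i(\Q_\ell,W)=0$ for all $i$. Indeed, $H^0(\Q_\ell,E[2])=0$, and the rest follows from local duality and the Euler characteristic formula.

\underline{Observation 2:} Let $K/\Q$ be a Galois extension containing $\Q(E[2])$. If the classes $x_1,\dots,x_s\in H^1(\Q,E[2])$ have linearly independent restrictions to $G_K$, then the homomorphism $(x_1,\dots,x_s):G_K\rightarrow E[2]^s$ is surjective. This is because its image is a $G_\Q$-submodule and $E[2]$ is absolutely irreducible. If $K$ is a compositum of $\Q(E[2])$ and quadratic fields, then restriction to $G_K$ is injective. Indeed, $\Gal(K/\Q)$ then has a normal subgroup of order $3$ without nonzero fixed vectors, so $H^1(K/\Q,E[2])=0$.

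\begin{lemma}\label{basetwist}
For every $m\geq 1$ there is a quadratic twist $E$ of $E_0$ such that $\Sel_2(E)$ has dimension $2m$ and injects into $H^1(\Q(E[2^\nu]),E[2])$ for every $\nu\geq1$.
\end{lemma}

\begin{proof}
Let $S_0$ consist of $2$, $\infty$, and the bad primes of $E_0$. The group $\mathcal{B}\subset H^1(\Q,E_0[2])$ of classes unramified outside $S_0$ is finite. For nonzero $x\in\mathcal{B}$, the primes $q\notin S_0$ at which $x$ is locally nonzero have positive density, by Observation 2 and Chebotarev's theorem. If such a $q$ divides $d$ exactly once, then $x\notin\Sel_2(E_0^d)$, because the local Kummer images of $E_0$ and $E_0^d$ at $q$ meet trivially \cite[Lemma 2.11]{mr10}. So $\mathcal{B}\cap\Sel_2(E_0^d)=0$ for a set of integers $d$ of density one.

Since $E_0(\Q)[2]=0$, the integers $d$ with $\dim\Sel_2(E_0^d)=2m$ have positive density \cite[Theorem 1.5]{smith}. Choose $d$ in both sets and put $E=E_0^d$.

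Let $K=\Q(E_0[2^\nu])$, so that $\Q(E[2^\nu])\subseteq K(\sqrt d)$. Suppose that $x\in\Sel_2(E)$ dies over $K(\sqrt d)$. Its restriction to $K$ is a $G_\Q$-equivariant homomorphism $\Gal(K(\sqrt d)/K)\rightarrow E[2]$, which must vanish. Thus $x$ is inflated from $\Gal(K/\Q)$. It follows that $x\in\mathcal{B}$, and so $x=0$.
\end{proof}

\begin{emptyremark}\label{setup}
From now on $E$ is a curve as in Lemma \ref{basetwist}, and $s=2m$. Fix an admissible prime $p$ and a finite set $\Sigma$ of places which contains $2$, $\infty$, and the bad primes of $E$, but not $p$. Fix $\nu\geq 2$ and put $\Lambda=\Z/2^\nu\Z$.

By Lemma \ref{basetwist}, Observation 2, and Chebotarev's theorem, there is a set $Q=\{q_1,\dots,q_m\}$ of primes outside $\Sigma\cup\{p\}$, all split completely in $\Q(E[2^{\nu+1}])$, such that localization gives an isomorphism
\begin{equation}\label{selQ}
\Sel_2(E)\xrightarrow{\ \sim\ }\bigoplus_{q\in Q}H^1_f(\Q_q,E[2])\cong E[2]^m.
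\end{equation}
Here $H^1_f$ denotes the unramified subgroup. We fix a decomposition group at $p$ and at each place of $\Sigma\cup Q$.

A \emph{split list} is a list $\ell_1,\dots,\ell_r$ of distinct admissible primes, different from $p$, such that each place of $\Sigma\cup Q$ splits in each field $\Q(\sqrt{p\ell_i})$. Let $F$ be the compositum of these fields and let $G=\Gal(F/\Q)$. Let $\tau_i\in G$ change the sign of $\sqrt{p\ell_i}$ and fix the other square roots. For $I\subseteq\{1,\dots,r\}$, put $t_I=\prod_{i\in I}(\tau_i-1)$, and let $\psi_I$ be the character of $G$ with $\psi_I(\tau_i)=-1$ exactly for $i\in I$. The elements $t_I$ form a basis of $\Lambda[G]$.
\end{emptyremark}

We use three kinds of coefficients $(R,\kappa)$. Either $R$ is $\Lambda[G]$ or $\F_2[G]$ and $\kappa:G_\Q\rightarrow G\subset R^\times$ is the natural map, or $R=\Lambda$ and $\kappa=\psi_I$. Let
$$W=E[2^\nu]\otimes_\Lambda R,\qquad\text{with $g\in G_\Q$ acting as }g\otimes\kappa(g).$$
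Since $\kappa^2=1$, the Weil pairing extends to an equivariant $R$-bilinear pairing $W\times W\rightarrow\mu_{2^\nu}\otimes R$. It induces symmetric perfect pairings $\langle\ ,\ \rangle_v$ on $H^1(\Q_v,W)$ with values in $R$.

Let $2^j$ be the characteristic of $R$. For $v\in\Sigma$ we have $H^1(\Q_v,W)=H^1(\Q_v,E[2^j])\otimes R$, and we take as local condition the Kummer image tensored with $R$. At $p$ and at the $\ell_i$ the local cohomology vanishes by Observation 1. At the other primes outside $Q$ we take the unramified condition. Each of these conditions is its own annihilator. Let $\mathcal{S}(W)\subset H^1(\Q,W)$ be the group of classes that satisfy all of them. No condition is imposed at $Q$.

For $q\in Q$ the group $G_{\Q_q}$ acts trivially on $W$, and
$$H^1(\Q_q,W)=H^1_f(\Q_q,W)\oplus H^1_{\rm tr}(\Q_q,W).$$
The \emph{transverse} summand $H^1_{\rm tr}$ consists of the homomorphisms that factor through the Galois group of $\Q_q(q^{1/2^\nu})$. Each summand is free of rank $2$ over $R$ and is its own annihilator. For the transverse summand this holds because the Hilbert symbol $(q,q)=(q,-1)$ of exponent $2^\nu$ is trivial, as $q\equiv1\pmod{2^{\nu+1}}$.

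\begin{lemma}\label{free}
Projection along the transverse summands is an isomorphism
$$\mathcal{S}(W)\longrightarrow\bigoplus_{q\in Q}H^1_f(\Q_q,W).$$
\end{lemma}

\begin{proof}
The kernel $\mathcal{T}$ is the Selmer group with transverse conditions at $Q$. These local conditions are self-dual. By Poitou--Tate duality \cite[Theorem 2.3.4]{mr04}, the cokernel is therefore dual to a quotient of $\mathcal{T}$, and it is enough to prove that $\mathcal{T}=0$.

Let $\mathfrak{n}$ be the maximal ideal of $R$, and let $x\in\mathcal{T}$ be killed by $\mathfrak{n}$. All composition factors of powers of $W$ are isomorphic to $E[2]$, so no subquotient has nonzero invariants. Hence
$$H^1(\Q,W)[\mathfrak{n}]=H^1(\Q,W[\mathfrak{n}])=H^1(\Q,E[2]),$$
and we view $x$ in the last group.

At $v\in\Sigma$, the inclusion $W[\mathfrak{n}]\subset W$ is the inclusion $E[2]\subset E[2^j]$ followed by tensoring with a split injection $\Z/2^j\Z\rightarrow R$. So $x$ dies in $H^1(\Q_v,E)$. Also, $x$ is unramified at the primes outside $\Sigma\cup Q$ and transverse at $Q$. By reciprocity, $\sum_{q\in Q}\langle x,y\rangle_q=0$ for all $y\in\Sel_2(E)$. The surjectivity of \eqref{selQ} shows that $x$ is locally zero at $Q$. Then $x\in\Sel_2(E)$, and the injectivity of \eqref{selQ} gives $x=0$.
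\end{proof}

Choose a basis $e_1,\dots,e_s$ of $\bigoplus_{q\in Q}H^1_f(\Q_q,E[2^\nu])$ in which each $e_a$ is supported at a single prime $q(a)$. Let $x_a\in\mathcal{S}(W)$ correspond to $e_a\otimes1$ under Lemma \ref{free}. Define an $s\times s$ matrix $\Phi$ over $R$ by
$$\Phi_{ab}=\langle x_a,e_b\rangle_{q(b)}.$$
By uniqueness of the $x_a$, this matrix is compatible with reduction modulo $2$, with evaluation at $\psi_I$, and with shortening the list. We call a matrix in characteristic $2$ \emph{alternating} if it is symmetric with zero diagonal.

\begin{lemma}\label{matrix}
Let $\Phi$ be the matrix over $\Lambda[G]$ of a split list.
\begin{enumerate}
\item We have $\Phi^{\mathsf T}=-\Phi$, and $\Phi$ is alternating modulo $2$.
\item The $2^\nu$-Selmer group of the twist of $E$ by $\psi_I$ is isomorphic to the kernel of $\psi_I(\Phi)$ on $\Lambda^s$.
\item The matrix of the empty list is zero modulo $2$.
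\end{enumerate}
\end{lemma}

\begin{proof}
The unramified and transverse summands are isotropic. So for $q\in Q$ we have
\begin{equation}\label{localinv}
\langle x_a,x_b\rangle_q=\delta_{q,q(b)}\Phi_{ab}+\delta_{q,q(a)}\Phi_{ba},
\end{equation}
while the pairings at all other places vanish. Reciprocity gives $\Phi_{ab}+\Phi_{ba}=0$. In particular $2\Phi_{aa}=0$, so $\Phi_{aa}$ is even because $\nu\geq2$. This proves $(i)$.

For the coefficients $(\Lambda,\psi_I)$, the module $W$ is the $2^\nu$-torsion of the twist. The twist is isomorphic to $E$ at the places of $\Sigma$, so its Selmer group consists of the classes of $\mathcal{S}(W)$ that are unramified at $Q$. These are the classes that pair to zero with every $e_b$, which gives $(ii)$. Part $(iii)$ follows from \eqref{selQ}, which shows that the reductions of the $x_a$ lie in $\Sel_2(E)$.
\end{proof}

The arithmetic heart of the paper is the following statement.

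\begin{proposition}\label{addprime}
Let $\ell_1,\dots,\ell_{r-1}$ be a split list with group $G$. Put $R=\F_2[G]$, and let $\Phi$ be the matrix of the list over $R$. Let $C$ be any alternating $s\times s$ matrix over $R$. Then the list extends to a split list $\ell_1,\dots,\ell_r$ whose matrix $\Phi'$ modulo $2$ satisfies
$$D\Phi'D=\Phi+(\tau_r-1)C$$
for some diagonal matrix $D$ with diagonal entries in $\{1,\tau_r\}$.
\end{proposition}

\begin{proof}
We work in characteristic $2$, so signs play no role. Write $(\ ,\ )$ for the pairing $W\times W\rightarrow R$, and represent the classes $x_a$ by cocycles. For any family $(\xi_q)_{q\in Q}$ of scalars or cochains, abbreviate
$$\xi_{[ab]}=\Phi_{ab}\,(\xi_{q(a)}+\xi_{q(b)}).$$

For $q\in Q\setminus\{q_1\}$, choose characters $\chi_q,\chi'_q:G_\Q\rightarrow\F_2$ such that $\omega_q=\chi_q\cup\chi'_q$ represents the quaternion algebra ramified exactly at $q$ and $q_1$. For $q=q_1$ take both characters to be zero. By \eqref{localinv}, the $R$-valued cocycle $x_a\cup x_b+\omega_{[ab]}$ has trivial invariant at every place other than $q_1$, and hence also at $q_1$. By the Hasse principle for the Brauer group, there are continuous cochains $\gamma_{ab}:G_\Q\rightarrow R$, for $a<b$, with
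\begin{equation}\label{gamma}
d\gamma_{ab}=x_a\cup x_b+\omega_{[ab]}.
\end{equation}
Let $U\subset G_\Q$ be the subgroup that fixes $F\cdot\Q(E[2])$ and is killed by all $\chi_q$ and $\chi'_q$.

\begin{claim}\label{commutators}
The map $z\mapsto(\gamma_{ab}(z))_{a<b}$ from the commutator subgroup $[U,U]$ to $R^{s(s-1)/2}$ is surjective.
\end{claim}

The map $(x_1,\dots,x_s):U\rightarrow W^s$ is a homomorphism whose image is stable under $G_\Q$. Each quadratic subfield of $F$ ramifies at some $\ell_i$, so $F$ and $\Q(E[2])$ are linearly disjoint. The image is therefore an $R$-submodule. The images of the $x_a$ in $H^1(\Q,E[2])$ form a basis of $\Sel_2(E)$. By Observation 2 and Nakayama's lemma, $U\rightarrow W^s$ is surjective.

For $g,h\in U$, Equation \eqref{gamma} reads $\gamma_{ab}(gh)=\gamma_{ab}(g)+\gamma_{ab}(h)+(x_a(g),x_b(h))$. Thus $\gamma_{ab}$ is additive on $[U,U]$, and
$$\gamma_{ab}([g,h])=(x_a(g),x_b(h))+(x_a(h),x_b(g)).$$
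Given $a<b$ and $\lambda\in R$, choose $g$ killed by all $x_c$ with $c\neq a$, and $h$ killed by all $x_c$ with $c\neq b$, such that $(x_a(g),x_b(h))=\lambda$. The image of $[g,h]$ has coordinate $\lambda$ at $(a,b)$ and zero elsewhere. This proves Claim \ref{commutators}.

\smallskip
We next choose the new prime. Let $K\supseteq F\cdot\Q(E[2])$ be a finite Galois extension of $\Q$ through whose group all the $x_a$, $\chi_q$, $\chi'_q$, and $\gamma_{ab}$ factor. Let $\Sigma'$ consist of $\Sigma\cup Q$ and the primes other than $p$ that ramify in $K$. Let $n_0$ be $8$ times the product of the odd primes in $\Sigma'$. Fix a Frobenius element $\sigma\in G_{\Q_p}\subset G_\Q$.

Given $z\in[U,U]$, Chebotarev's theorem provides a prime $\ell\notin\Sigma'\cup\{p\}$ with a Frobenius element $\phi$ that agrees with $\sigma z$ on $K(\mu_{pn_0})$. Since $z$ acts trivially on $E[2]$ and on abelian extensions of $\Q$, we have:
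\begin{itemize}
\item $\ell\equiv p\pmod{n_0}$, and $\ell$ is admissible;
\item the character $\psi:G_\Q\rightarrow\F_2$ of $\Q(\sqrt{p\ell})$ is trivial at every place of $\Sigma'$;
\item the class of $\ell$ modulo $p$, and hence the restriction of $\psi$ to $G_{\Q_p}$, is independent of $z$ and $\ell$.
\end{itemize}
So $\ell_r=\ell$ extends the split list. Put $t=\tau_r-1$ and write $\Phi'=\Phi+tC'$, with $C'$ a matrix over $R$.

\begin{claim}\label{formula}
There are elements $\rho_{ab}\in R$, independent of $z$ and $\ell$, and a family $(\epsilon_q)_{q\in Q}$ in $\F_2$, which may depend on $\ell$, such that
$$C'_{ab}=\rho_{ab}+\gamma_{ab}(z)+\epsilon_{[ab]}\qquad\text{for all }a<b.$$
\end{claim}

The module attached to the longer list is $W\oplus tW$, and the new character is $\kappa\cdot(1+t\psi)$. We may represent the new basis classes by cocycles $x_a+ty_a$. The cocycle condition becomes
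$$dy_a=\psi\cup x_a.$$
At a place of $\Sigma'$ the cochain $y_a$ restricts to a cocycle. It is transverse at $Q$, and it satisfies the local condition at the other places of $\Sigma'$. In particular,
$$C'_{ab}=\sum_{q\in Q}\langle y_a,x_b\rangle_q.$$

We have $H^3(\Q,\F_2)\cong H^3(\mathbb{R},\F_2)$, and $\psi$ is trivial at infinity. Hence there are $2$-cochains $\eta_q$ with $d\eta_q=\psi\cup\omega_q$. By \eqref{gamma},
$$\Theta=y_a\cup x_b+\psi\cup\gamma_{ab}+\eta_{[ab]}$$
is a global $2$-cocycle with values in $R$. We compute its local invariants.

For $v\in\Sigma'$ put $\zeta_{q,v}=0$. For $v\notin\Sigma'$ choose a $1$-cochain $\zeta_{q,v}$ on $G_{\Q_v}$ with $d\zeta_{q,v}=\omega_q$. We take it to be unramified when $v\neq p$, and independent of $z$ and $\ell$ when $v=p$. For every $v$ the cochain $\eta_q+\psi\cup\zeta_{q,v}$ is a local cocycle, and it is unramified for almost all $v$. Let $\epsilon'_q\in\F_2$ be the sum of its invariants over all $v$. Reciprocity for $\Theta$ gives
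\begin{equation}\label{recip}
\sum_v\inv_v\Theta_v=\epsilon'_{[ab]},\qquad\text{where }\ \Theta_v=y_a\cup x_b+\psi\cup(\gamma_{ab}+\zeta_{[ab],v}).
\end{equation}

The places of $Q$ contribute $C'_{ab}$ to the left side. The other places of $\Sigma'$ contribute zero, because the local conditions are isotropic. For $v\notin\Sigma'\cup\{p,\ell\}$ all cochains in $\Theta_v$ are unramified, so the contribution is again zero.

Let $v$ be $p$ or $\ell$. By Observation 1 there is a unique $u_a\in W$ with $x_a=du_a$ on $G_{\Q_v}$. The local cocycle $y_a+\psi\cup u_a$ is a coboundary, again by Observation 1. So $\Theta_v$ is cohomologous to $\psi\cup\theta_v$, where
$$\theta_v=u_a\cup x_b+\gamma_{ab}+\zeta_{[ab],v}.$$
By \eqref{gamma}, $\theta_v$ is a homomorphism $G_{\Q_v}\rightarrow R$. For $v=p$, neither $\theta_v$ nor the restriction of $\psi$ depends on $z$ or $\ell$, so the contribution is a constant. For $v=\ell$, the character $\psi$ is ramified and $\theta_v$ is unramified, so the contribution is
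$$\theta_\ell(\phi)=\big((\phi-1)^{-1}x_a(\phi),\,x_b(\phi)\big)+\gamma_{ab}(\phi)+\zeta_{[ab],\ell}(\phi).$$
The element $z$ acts trivially on $W$ and is killed by all $x_c$, $\chi_q$, and $\chi'_q$. Hence $x_c(\phi)=x_c(\sigma)$, and the first term is a constant. Moreover, \eqref{gamma} gives $\gamma_{ab}(\phi)=\gamma_{ab}(\sigma)+\gamma_{ab}(z)$. Substituting in \eqref{recip} proves Claim \ref{formula}, with $\epsilon_q=\epsilon'_q+\zeta_{q,\ell}(\phi)$.

\smallskip
By Claim \ref{commutators} we can choose $z$ with $\rho_{ab}+\gamma_{ab}(z)=C_{ab}$ for all $a<b$. Let $D$ have diagonal entries $1+\epsilon_{q(a)}t$. Since $t^2=0$, for $a<b$ we get
$$(D\Phi'D)_{ab}=\Phi_{ab}+t\,(C'_{ab}+\epsilon_{[ab]})=\Phi_{ab}+tC_{ab}.$$
Both $D\Phi'D$ and $\Phi+tC$ are alternating, so they are equal.
\end{proof}

\begin{proposition}\label{universal}
Let $r\geq 0$. For each nonempty $I\subseteq\{1,\dots,r\}$, let $\alpha_I$ be an alternating $s\times s$ matrix over $\F_2$, and put $\alpha_\emptyset=0$. There are a split list $\ell_1,\dots,\ell_r$ and skew-symmetric matrices $c_I$ over $\Lambda$, with $c_I\equiv\alpha_I\pmod 2$, such that for every $I$ the $2^\nu$-Selmer group of the twist of $E$ by $\psi_I$ is isomorphic to the kernel of
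$$\sum_{I'\subseteq I}(-2)^{|I'|}c_{I'}.$$
\end{proposition}

\begin{proof}
We show by induction on $r$ that some split list satisfies $D\Phi D\equiv\sum_I\alpha_It_I\pmod 2$, for a diagonal matrix $D$ with diagonal entries in $G$. The case $r=0$ is Lemma \ref{matrix}$(iii)$. Suppose that $D_0$ works for $r-1$. As $D_0^2=1$, it suffices to apply Proposition \ref{addprime} with
$$C=D_0\Big(\sum_{I\subseteq\{1,\dots,r-1\}}\alpha_{I\cup\{r\}}t_I\Big)D_0.$$

Now write $D\Phi D=\sum_Ic_It_I$ over $\Lambda[G]$. The value $\psi_I(t_{I'})$ is $(-2)^{|I'|}$ if $I'\subseteq I$, and is zero otherwise. Since $\psi_I(D)$ is invertible, the result follows from Lemma \ref{matrix}.
\end{proof}

\section{Case of Selmer groups modulo $2^k$}\label{section3}

This section contains the proof of Theorem \ref{selmerthm}. We first explain the difficulty. Proposition \ref{universal} prescribes each $c_I$ modulo $2$, but it says nothing about the higher binary digits, on which the Selmer groups depend. We will not try to control these digits. We realize a very large configuration of matrices $\alpha_I$, and then pass to a part of it on which $c_I$ depends only on the configuration inside $I$. The unknown digits are then constants, which can be cancelled one after the other.

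Fix $r\geq1$. A \emph{labelled set} is a finite linearly ordered set $X$ together with an alternating $s\times s$ matrix $\alpha_I$ over $\F_2$ for each $I\subseteq X$ with $1\leq|I|\leq r$. Every subset of $X$ is again a labelled set. A \emph{copy} of a labelled set $Y$ in $X$ is a subset isomorphic to $Y$ by a map that preserves order and labels.

Reading off the entries above the diagonal identifies a labelled set with an ordered set carrying $s(s-1)/2$ hypergraphs of each uniformity $1,\dots,r$. So the Ramsey theorem for ordered set systems applies.

\begin{theorem}[Ne\v{s}et\v{r}il--R\"odl \cite{nr77,nr83}, Abramson--Harrington \cite{ah}]\label{ramsey}
Let $Y$ and $Z$ be labelled sets, and fix a finite set of colors. There is a labelled set $X$ such that, for every coloring of the copies of $Y$ in $X$, some copy of $Z$ in $X$ has all its copies of $Y$ of the same color.
\end{theorem}

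\begin{lemma}\label{homogeneous}
In the setting of \ref{setup}, one can attach to each isomorphism class of labelled sets $Y$ with $|Y|\leq r$ a skew-symmetric matrix $c(Y)$ over $\Lambda$ in such a way that the following hold.
\begin{enumerate}
\item Modulo $2$, the matrix $c(Y)$ is the label of the whole set $Y$, and $c(\emptyset)$ is zero.
\item For every labelled set $Y$ on $\{1,\dots,r\}$, there is a split list $\ell_1,\dots,\ell_r$ such that for every $I\subseteq Y$ the $2^\nu$-Selmer group of the twist of $E$ by $\psi_I$ is isomorphic to the kernel of
$$\sum_{I'\subseteq I}(-2)^{|I'|}c(I').$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X_0$ be a labelled set that contains a copy of every labelled set of size $r$. For instance, one can concatenate them all and give the label zero to the mixed subsets. Let $Y_1,\dots,Y_w$ represent the nonempty labelled sets of size at most $r$. The colors will be the $s\times s$ matrices over $\Lambda$. Define $X_j$ by applying Theorem \ref{ramsey} to $Y=Y_j$ and $Z=X_{j-1}$.

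Apply Proposition \ref{universal} to the labels of $X_w$, taking $\alpha_I=0$ for $|I|>r$, and color each subset $I$ by $c_I$. Passing successively to suitable copies of $X_{w-1},\dots,X_0$, we reach a copy of $X_0$ in which $c_I$ depends only on the isomorphism class of $I$, for $|I|\leq r$. This defines $c$. For $(ii)$, take the primes indexed by a copy of $Y$ inside this copy of $X_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{selmerthm}]
Take $E$ from Lemma \ref{basetwist}. We may enlarge $\Sigma$ so that it is as in \ref{setup}. Take $\nu=k+2$, put $n=r-1$, and let $c$ be given by Lemma \ref{homogeneous}. Since $r$ is a power of $2$, the binomial coefficients $\binom nj$ are odd for $0\leq j\leq n$. Let $\Pi$ be an invertible alternating $s\times s$ matrix over $\F_2$. We use the same letter for a lift to $\Lambda$.

We label the set $\{1,\dots,r\}$ as follows. A subset of $\{2,\dots,r\}$ gets the label $\Pi$ if it has two elements, and zero otherwise. The union of $\{1\}$ with a $j$-element subset of $\{2,\dots,r\}$ gets a label $\beta_j$, to be chosen, for $0\leq j\leq n$.

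All $j$-element subsets of $\{2,\dots,r\}$ are then isomorphic. Let $A_j$ be the value of $c$ on them, and let $B_j$ be its value on their unions with $\{1\}$. The matrices $A_j$ do not depend on the choice of the labels $\beta_i$, and $B_j$ depends only on $\beta_0,\dots,\beta_j$. Modulo $2$ we have
$$A_2\equiv\Pi,\qquad A_j\equiv0\quad(j\neq2),\qquad B_j\equiv\beta_j.$$
If $1\in I$ and $|I|=u+1$, the matrix in Lemma \ref{homogeneous}$(ii)$ is
$$\Phi_u=\sum_{j=0}^n(-2)^j\binom uj(A_j-2B_j).$$

\begin{claim}\label{top}
The labels $\beta_j$ can be chosen so that $\Phi_n\equiv2^k\Pi\pmod{2^{k+1}}$.
\end{claim}

Let $0\leq j\leq k-1$, and note that $j\leq n$. Suppose that $\beta_0,\dots,\beta_{j-1}$ have been chosen so that $\Phi_n\equiv0\pmod{2^{j+1}}$, whatever the later labels are. This holds for $j=0$, as $A_0$ is even. Since $\binom nj$ is odd, we have
$$\Phi_n\equiv V+2^{j+1}\beta_j\pmod{2^{j+2}},\qquad
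V=\sum_{i=0}^n(-2)^i\binom niA_i+\sum_{i<j}(-2)^{i+1}\binom niB_i.$$
The matrix $V$ is already determined, and it is divisible by $2^{j+1}$. It is skew-symmetric over $\Z/2^{k+2}\Z$, so its diagonal is divisible by $2^{k+1}$. Hence $V/2^{j+1}$ is alternating modulo $2$. We can therefore choose $\beta_j$ so that $\Phi_n/2^{j+1}$ is congruent modulo $2$ to any given alternating matrix. We take zero for $j<k-1$ and $\Pi$ for $j=k-1$. The remaining labels are arbitrary. This proves Claim \ref{top}.

\begin{claim}\label{others}
Let $u$ be odd with $0<u<n$, and put $h=u-n$. Then $\Phi_u\equiv2h\Pi\pmod{4h}$.
\end{claim}

Consider $\Phi_u-\Phi_n$ term by term. The term $j=1$ is $-2h(A_1-2B_1)$, which is divisible by $4h$. The term $j=2$ is $2h(u+n-1)(A_2-2B_2)$, which is congruent to $2h\Pi$ modulo $4h$, since $u+n-1$ is odd. For $j\geq3$, the identities
$$\binom uj-\binom nj=\sum_{i=1}^j\binom hi\binom n{j-i},\qquad i\binom hi=h\binom{h-1}{i-1}$$
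show that the term has valuation at least $\ord_2h+j-\lfloor\log_2j\rfloor\geq\ord_2h+2$. Finally, $0<|h|<r\leq2^{k-1}$ gives $\ord_2(4h)\leq k$, so $\Phi_n\equiv0\pmod{4h}$ by Claim \ref{top}. This proves Claim \ref{others}.

\smallskip
Take the split list given by Lemma \ref{homogeneous}$(ii)$ for this labelled set. It satisfies Part $(i)$ of the theorem. Let $I$ contain $1$ and have even cardinality $u+1$. Then $E^I$ is the twist of $E$ by $\psi_I$. If $|I|<r$, then $h=|I|-r$ has the same valuation as $|I|$. By the two claims, $\Phi_u$ is $2^e$ times an invertible matrix, with $e$ as in the theorem. Hence
$$\Sel_{2^\nu}(E^I)\cong(\Z/2^e\Z)^{2m}.$$
Since $E^I(\Q)[2]=0$, this group is the $2^\nu$-torsion of $\Sel_{2^\infty}(E^I)$. Since $e<\nu$, it is all of $\Sel_{2^\infty}(E^I)$. Therefore $E^I$ has rank zero, and $\Sha(E^I/\Q)[2^\infty]\cong(\Z/2^e\Z)^{2m}$.
\end{proof}

\section{Modular abelian varieties}\label{section4}

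We now turn to Theorem \ref{mainthm}. All newforms have weight $2$ and trivial character, and we fix an embedding $\overline\Q\subset\overline\Q_2$. For a newform $g$, let $A_g$ be the associated quotient of the modular Jacobian, and let $\rho_g$ be the associated $2$-adic representation. We say that $g$ is \emph{congruent} to an elliptic curve $E'$ if $a_q(g)\equiv a_q(E')$ modulo the maximal ideal of $\overline\Z_2$, for almost all primes $q$.

Let $J$ have level $L$, and let $q\nmid2L$ be a prime. The Hecke operator $T_q$ can be transported by an isogeny to an element of $\End(J)\otimes\Q$. By the Eichler--Shimura relation, it acts on the rational $2$-adic Tate module as $\mathrm{Frob}_q+q\,\mathrm{Frob}_q^{-1}$. It therefore preserves the integral Tate module, and so lies in $\End(J)\otimes\Z_{(2)}$. For the same reason, it commutes with all homomorphisms between abelian varieties of level $L$. If $\mathbf{t}$ is a polynomial in the $T_q$ with integer coefficients, we write $\mathbf{t}(g)$ and $\mathbf{t}(E')$ for its values at $T_q=a_q(g)$ and at $T_q=a_q(E')$.

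\begin{lemma}\label{annihilator}
Let $E'/\Q$ be an elliptic curve with $E'(\Q)[2]=0$, let $J$ have level $L$, and let $E'\rightarrow J$ be a homomorphism with kernel of odd order. Let $\mathbf{t}$ be an integer polynomial in the $T_q$ with $q\nmid2L$. Suppose that $\mathbf{t}(g)=0$ for every newform $g$ of level dividing $L$ which is congruent to $E'$ and has $A_g(\Q)$ infinite. Then $\mathbf{t}(E')$ kills the kernel of
$$H^1(\Q,E')[2^\infty]\longrightarrow H^1(\Q,J).$$
\end{lemma}

\begin{proof}
An isogeny of odd degree does not change $H^1(\Q,E')[2^\infty]$, so we may assume that $E'\subset J$. Put $J'=J/E'$. The kernel in question is the image of the connecting map
$$\delta:J'(\Q)\otimes\Z_2\longrightarrow H^1(\Q,E')[2^\infty].$$
This map is linear over the $\Z_2$-subalgebra $\T\subset\End(J)\otimes\Z_2$ generated by the $T_q$. On the target, $T_q$ acts as $a_q(E')$. So $\delta$ factors through the localization $P=(J'(\Q)\otimes\Z_2)_{\mathfrak{m}}$, where $\mathfrak{m}$ is generated by $2$ and the elements $T_q-a_q(E')$.

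Choose $q\nmid2L$ with $a_q(E')$ odd. Then $T_q-1-q$ is not in $\mathfrak{m}$, and it kills $J'(\Q)[2^\infty]$ by the Eichler--Shimura relation. Hence $P$ is torsion-free. The space $P\otimes\overline\Q_2$ is a sum of simultaneous eigenspaces. Each of them belongs to a newform $g$ of level dividing $L$, congruent to $E'$, with $A_g(\Q)$ infinite. Thus $\mathbf{t}P=0$, and $\mathbf{t}(E')$ kills the image of $\delta$.
\end{proof}

\begin{lemma}\label{inertia}
Let $E$ be a quadratic twist of $E_0$, let $\ell$ be admissible for $E$, and let $g$ be a newform congruent to $E$. Then the inertia group at $\ell$ acts in $\rho_g$ by scalars $\pm1$.
\end{lemma}

\begin{proof}
By the theorems of Chebotarev and Brauer--Nesbitt, the reduction of $\rho_g$ is $E[2]\otimes\overline\F_2$, which is unramified at $\ell$. So the image of inertia is a pro-$2$ group. It is topologically generated by an element $\tau$ of determinant $1$, and the image $\phi$ of a Frobenius element satisfies $\phi\tau\phi^{-1}=\tau^\ell$. The trace of $\phi$ is a unit, because $a_\ell(E)$ is odd.

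The eigenvalues $\zeta^{\pm1}$ of $\tau$ are permuted by the $\ell$-th power map and are congruent to $1$. They are therefore roots of unity of $2$-power order. If $\zeta\neq\pm1$, then $\zeta^\ell\neq\zeta$, since $\ell\equiv3\pmod4$. In that case $\phi$ exchanges the two eigenlines and has trace zero, which is impossible.

Hence $\tau=\pm(1+\mathcal{N})$ with $\mathcal{N}$ nilpotent, and $\phi\mathcal{N}\phi^{-1}=\ell\mathcal{N}$. If $\mathcal{N}\neq0$, the eigenvalues of $\phi$ have ratio $\ell$, and its trace is divisible by $1+\ell$. This is again impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Let $E$ be given by Theorem \ref{selmerthm}. Let $N$ be its conductor and let $f$ be its newform. Fix an admissible prime $p\nmid M$, and put
$$L_0=NM\prod_{q\mid NMp,\ q\text{ odd}}q^2,$$
where $q$ runs over primes. Let $\mathcal{G}$ be the finite set of newforms $g\neq f$ of level dividing $L_0$. For each $g\in\mathcal{G}$, choose a prime $q_g\nmid2L_0$ with $a_{q_g}(g)\neq a_{q_g}(f)$. Let $P_g\in\Z[X]$ be the minimal polynomial of $a_{q_g}(g)$. Since $a_{q_g}(f)$ is an integer, the integer
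$$c_0=\prod_{g\in\mathcal{G}}P_g(a_{q_g}(f))$$
is nonzero. Set $k_0=2+\ord_2c_0$.

Let $k\geq3$. Apply Theorem \ref{selmerthm} with a set $\Sigma$ that contains $2$, the primes dividing $NM$, and all the $q_g$. We obtain primes $\ell_1,\dots,\ell_r\notin\Sigma$. Let $E'$ be the twist of $E$ by $\ell_1\cdots\ell_r$. It satisfies Part $(i)$, and its conductor is $N'=N(\ell_1\cdots\ell_r)^2$. Enlarging $\Sigma$ produces infinitely many such curves without changing $k_0$.

It remains to prove Part $(ii)$. Put $L=N'MM'$.

\begin{claim}\label{forms}
Every newform of level dividing $L$ which is congruent to $E'$ is the twist by some $\psi_I$ of a newform $g\in\mathcal{G}\cup\{f\}$.
\end{claim}

Let $g'$ be such a newform. It is also congruent to $E$. Let $I$ be the set of indices $i$ such that $\rho_{g'}$ is ramified at $\ell_i$, and let $g$ be the newform attached to $g'\otimes\psi_I$. The level of $g$ is the conductor of $\rho_g$ at all odd primes \cite{carayol}. By Lemma \ref{inertia}, this level is prime to every $\ell_i$. Since $\psi_I$ is unramified outside $p$ and the $\ell_i$, all its odd prime factors divide $NMp$, and its valuation at $2$ is at most $\ord_2(NM)$.

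At an odd prime $q$, the Swan conductor of $\rho_g$ depends only on its reduction, because wild inertia is a pro-$q$ group. It therefore equals the Swan conductor of $E$. So the exponent of $q$ in the level of $g$ is at most $2+\ord_qN$. The level of $g$ thus divides $L_0$, which proves Claim \ref{forms}.

\smallskip
The fields $\Q(\sqrt{p\ell_1},\dots,\sqrt{p\ell_r})$ and $\Q(E[2])$ are linearly disjoint. Hence there are primes $q',q''\nmid2pL$, with $a_{q'}(f)$ and $a_{q''}(f)$ odd, such that for every $I$
$$\psi_I(q')=-1\iff1\in I,\qquad\psi_I(q'')=(-1)^{|I|}.$$
Consider the Hecke operator
$$\mathbf{t}=\big(T_{q'}-a_{q'}(f)\big)\big(T_{q''}+a_{q''}(f)\big)\prod_{g\in\mathcal{G}}P_g(T_{q_g}).$$
Since $q_g\in\Sigma$, we have $\psi_I(q_g)=1$. So the product over $\mathcal{G}$ vanishes on $g\otimes\psi_I$ for every $g\in\mathcal{G}$ and every $I$. The first factor vanishes on $f\otimes\psi_I$ if $1\notin I$, and the second vanishes on it if $|I|$ is odd.

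By Claim \ref{forms}, the only congruent newforms on which $\mathbf{t}$ can be nonzero are those of the curves $E^I$ with $1\in I$ and $|I|$ even. All these curves have rank zero, by Theorem \ref{selmerthm}. So Lemma \ref{annihilator} applies. We have
$$\mathbf{t}(E')=-4\,a_{q'}(f)\,a_{q''}(f)\,c_0,$$
which has $2$-adic valuation $k_0$. Part $(ii)$ follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{maincor}]
The curve $y^2+y=x^3-x$ has discriminant $37$ and no rational point of order $2$, so it can serve as $E_0$. Choose $m$ and $k_1\geq3$ such that $H$ embeds in $(\Z/2^{k_1}\Z)^{2m}$. Apply Theorem \ref{mainthm} with $B!$ in place of $M$ and with $k=k_0+k_1$. This gives infinitely many curves $E'$, and they lie in infinitely many isogeny classes.

Let $E$ be the optimal curve in the class of $E'$, and let $N$ be its conductor. A cyclic isogeny $E'\rightarrow E$ has odd degree, since $E'(\Q)[2]=0$. For $M\leq B$, the variety $J_0(NM)$ has level $N\cdot B!$. So Theorem \ref{mainthm}$(ii)$ applies to the composite of this isogeny with any embedding $E\rightarrow J_0(NM)$. The image of $\Sha(E/\Q)[2^\infty]$ is therefore a quotient of $(\Z/2^k\Z)^{2m}$ by a subgroup killed by $2^{k_0}$. Such a group surjects onto $(\Z/2^{k_1}\Z)^{2m}$, and hence contains a subgroup isomorphic to $H$.
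\end{proof}

\end{document}
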